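# A Short Proof of Logarithmic Regret Bounds for Bandits with Knapsacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flajolet and Jaillet proved that their algorithm UCB-Simplex has logarithmic regret on four classes of Bandits with Knapsacks problems. We give a short proof of all four bounds, and of the accompanying square-root bounds, for the same algorithm and with no larger constants. One rescaled dual vector bounds the gap of the selected basis in every case. One pathwise estimate controls the random consumption when there is a time horizon. No perturbation bound for a determinant or an inverse matrix is needed, and three of the original assumptions can be dropped.

## 1. Introduction.

### 1.1. Motivation.

In Bandits with Knapsacks (BwK), each pull of an arm earns a reward and uses up resources, such as inventory in pricing or money in bidding. A good policy usually mixes several arms. To achieve logarithmic regret it must learn the right mixture and also correct the random fluctuations of its own spending. Flajolet and Jaillet [8] showed that UCB-Simplex does both in four settings:

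- Case 1: one resource with random consumption, and no time horizon;
- Case 2: any number of resources with deterministic consumption;
- Case 3: a time horizon and one other resource, under a nondegeneracy condition;
- Case 4: a time horizon and any number of resources, under a stronger nondegeneracy condition.

Their proof handles each case separately and is long in Cases 3 and 4. Much of it compares estimated basic solutions with true ones. We avoid that comparison.

### 1.2. Problem statement and contributions.

There are $K$ arms and $C$ resources. The budget vector is $B\mathbf b$, where $\mathbf b=(b(i))_i\in(0,1]^C$ is fixed, and we put $b=\min_i b(i)$. Pulling arm $k$ in round $t$ reveals a reward $r_{k,t}\in[0,1]$ and a consumption vector $c_{k,t}\in[0,1]^C$. This pair is independent of the past. Its law is unknown and depends only on $k$, with means $\mu^r_k$ and $\mu^c_k\ne0$.

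Rewards count in the rounds before $\tau^*$, the first round in which a budget is exceeded. The regret $R$ is the best expected total reward of a non-anticipating policy that knows the laws, minus that of the algorithm. A *time horizon* means that $c_{k,t}(C)=b(C)=1$ and that $B=T\ge2$ is an integer.

The linear relaxation is
$$v=\max\Big\{\sum_k\mu^r_k\xi_k\;:\;\sum_k\xi_k\mu^c_k\le\mathbf b,\ \xi\ge0\Big\}.\tag{1}$$
A *pseudo-basis* $x$ consists of a set $\mathcal K_x$ of arms and a set $\mathcal C_x$ of equally many resources. It is a *basis* if the corresponding submatrix of $(\mu^c_k(i))$ is invertible. Its basic solution $\xi^x$ is then the vector supported on $\mathcal K_x$ that makes the constraints in $\mathcal C_x$ tight. Let $\mathcal B$ be the set of feasible bases, and let $\Delta_x=v-\sum_k\mu^r_k\xi^x_k$ be the gap of $x\in\mathcal B$. Put
$$\theta=\frac vb,\qquad \Gamma=\sum_{x\in\mathcal B:\,\Delta_x>0}\frac1{\Delta_x},\qquad \Psi(\beta)=\min\Big\{\beta\Gamma,\ \sqrt{\beta|\mathcal B|T}\Big\}.$$

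**Contributions.** In Case 4, Theorem 8 of [8] reads
$$R\le 2^{10}\frac{(C+3)!^3\lambda^2}{\epsilon^6}\,\Gamma\ln T+O\Big(\frac{\sigma|\mathcal B|(C+3)!^4}{\epsilon^6}\ln T\Big).$$
Here $\lambda$ is the exploration parameter and $\epsilon$ measures nondegeneracy. The number $\sigma$ comes from an assumption which implies $\mu^r_k\le\sigma\mu^c_k(i)$ for a resource $i$ with $b(i)=b$. Hence $\theta\le\sigma$, and the same holds in Case 3.

We prove this theorem, its counterparts in Cases 1–3, and the four square-root versions. The table compares the coefficients of the leading logarithm. The remaining symbols are defined in Sections 3–6.

| Case | Theorems in [8] | Coefficient in [8] | Coefficient here |
|---|---|---|---|
| 1 | 1, 2 | $64\lambda^2$ | $8\lambda^2$ |
| 2 | 3, 4 | $16\rho$ | $8\rho$ |
| 3 | 5, 6 | $512\lambda^2/\epsilon^3$ | $192\lambda^2/\epsilon^2$ |
| 4 | 8, 9 | $2^{10}(C+3)!^3\lambda^2/\epsilon^6$ | $24C\lambda^2$ |

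Our remainder terms are of at most the original order, with $\theta$ in place of $\sigma$. Assumptions 4, 5 and 7 of [8], which tie rewards to consumption, are not used. We do not revisit the variants of the algorithm or of the budget scaling that [8] also discusses.

Three steps shorten the proof.

1. We shrink the dual solution of the *estimated* program until its value is $v$, and evaluate it on the *true* basic solution (Lemma 2). This replaces four separate index analyses, including the Woodbury computation of Case 4.
2. We bound the spending error of a basis along the whole sample path (Lemma 3). Bounds on infeasible bases, on the share of each arm, and on non-binding resources then follow from linear identities. In [8], each of these has its own probabilistic argument.
3. In Case 4, the load balancer stops on the boundary of a cone, and nondegeneracy keeps that boundary far from $\mathbf b$ (Lemma 6). This replaces the perturbation estimates for determinants and adjugates.

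The only outside results used are Hoeffding's lemma and inequality [10] and textbook linear programming [6].

### 1.3. Literature review.

The model and the bound by (1) are due to Badanidiyuru, Kleinberg and Slivkins [4]. Agrawal and Devanur [1] introduced optimistic versions of (1). UCB-Simplex and its load balancers belong to [8], as does the plan of treating selection and balancing separately.

We know of no second proof of the theorems of [8]. Later logarithmic bounds concern other algorithms and do not imply them. Li, Sun and Ye [13] decompose the regret with the true dual solution. They obtain polynomial dependence on $K$ and $C$, but assume a unique optimum and pay the inverse square of a gap. The bound of Kumar and Kleinberg [11] has the same two restrictions, and its proof reuses a perturbation estimate from [8]. Sankararaman and Slivkins [15] use Lagrangian gaps, with one resource besides time, a single optimal arm and a weaker benchmark. Elumar, Tekin and Yağan [7] treat a single anytime cost constraint. Ben Yahmed [5] allows constraint violations of order $\sqrt T$, and Xu [16] obtains $O(\ln^3T)$ regret with known consumption.

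Several of our ingredients are familiar. Counting pulls through a confidence radius goes back to Auer, Cesa-Bianchi and Fischer [3]. The ratio $v/b$ is a standard bound on resource prices, see [2]. Pacchiano et al. [14] show that an enlarged reward bonus preserves optimism despite errors in the costs, and the first step of Lemma 2 is of that kind. Lemma 3 is an elementary drift bound in the tradition of Hajek [9].

**Organization.** Section 2 recalls the algorithm and proves four general lemmas. Sections 3–6 treat Cases 1–4 and are independent of one another.

**Notations.** Inequalities between vectors are coordinatewise. In Sections 3 and 4, $O(1)$ is a quantity bounded independently of $B$ and of the gaps. In Sections 5 and 6, $O(\cdot)$ hides only universal constants.

## 2. Algorithmic ideas.

### 2.1. Preliminaries.

Let $n_{k,t}$ be the number of pulls of arm $k$ before round $t$, and let $\bar r_{k,t}$ and $\bar c_{k,t}$ be the empirical means. Given parameters $\lambda\ge1$ and $\eta\in\mathbb R_+^C$, set
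$$\epsilon_{k,t}=\sqrt{2\ln t/n_{k,t}},\qquad \tilde r_k=\bar r_{k,t}+\lambda\epsilon_{k,t},\qquad \tilde c_k=\bar c_{k,t}-\epsilon_{k,t}\,\eta .$$

> **Algorithm UCB-Simplex [8].** Run an initialization of $t_{\rm ini}$ rounds, in which every arm is pulled. In each later round $t$:
>
> *Step-Simplex.* Select an optimal basis $x_t$ of (1) with $(\mu^r_k,\mu^c_k)$ replaced by $(\tilde r_k,\tilde c_k)$.
>
> *Step-Load-Balance.* Pull the arm $a_t$ chosen by the load balancer of $x_t$.

The parameters, the initialization and the balancers depend on the case. As in [6], an optimal basis is one that is primal and dual feasible. So $x_t$ comes with prices $\hat y\in\mathbb R^C_+$, vanishing outside $\mathcal C_{x_t}$, such that
$$\hat y\cdot\tilde c_k\ge\tilde r_k\quad\text{for all }k,\text{ with equality for }k\in\mathcal K_{x_t}.\tag{2}$$
Since $\tilde r_k>0$, the empty basis is never selected. For the analysis, the algorithm keeps running after $\tau^*$, until round $T$ if there is a time horizon.

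Let $n_{x,t}$ count the rounds before $t$ that select $x$, and let $n^x_{k,t}$ count those among them that pull $k$. Let $\tau$ be the number of rounds that start with at least one unit of every resource left. Write $N_k$, $N_x$, $N^x_k$ for the counts at $t=\tau+1$. Then $\tau<\tau^*$, and
$$\text{the first $\tau$ rounds consume more than }Bb(i)-1\text{ of some resource }i.\tag{3}$$

**Lemma 1.** $R\le\theta+Bv-\sum_k\mu^r_k\,\mathbb E N_k$.

*Proof.* For any policy, let $m_k$ be the expected number of pulls of $k$ in rounds $t\le\tau^*$. The event $\{t\le\tau^*,a_t=k\}$ is decided before the outcome of round $t$. So these rounds have expected reward $\sum_km_k\mu^r_k$ and expected consumption $\sum_km_k\mu^c_k$ (Wald's identity). The consumption is at most $B\mathbf b+\mathbf 1\le(B+1/b)\mathbf b$. By (1), the expected reward is at most $(B+1/b)v=Bv+\theta$. Wald's identity for $\tau$ shows that the algorithm earns at least $\sum_k\mu^r_k\mathbb EN_k$. ∎

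Call a round $t>t_{\rm ini}$ *regular* if, for every arm $k$, all $C+1$ empirical means are within $\epsilon_{k,t}$ of the true ones. Let $W$ count the rounds $t>t_{\rm ini}$ that are not regular, and let $W_x$ count those that select $x$. By Hoeffding's inequality, an average of $n$ independent samples in $[0,1]$ errs by more than $\sqrt{2\ln t/n}$ with probability at most $2t^{-4}$. A union bound over arms, coordinates and $n\le t$ gives
$$\mathbb EW\le\sum_{t\ge2}2K(C+1)t^{-3}\le K(C+1).$$
If $t\le\tau$ is the last regular round that selects $x$, then
$$N_x\le n_{x,t}+1+W_x.\tag{4}$$
If there is no such round, then $N_x\le W_x$, and every bound that we draw from (4) holds trivially.

The logarithmic and square-root bounds will come from one inequality. For $g_1,\dots,g_p>0$ and $m_1,\dots,m_p\ge0$ with $\sum_jm_j\le\bar T$,
$$\sum_jg_j\min\{m_j,\beta/g_j^2\}\le\min\Big\{\beta\sum_j1/g_j,\ \sqrt{\beta p\bar T}\Big\}.\tag{5}$$
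For the second bound, note that the $j$th term is at most $\sqrt{\beta m_j}$ and apply Cauchy–Schwarz.

### 2.2. Proof methodology.

**Selection.** At resource prices $y$, arm $k$ makes the profit $\mu^r_k-y\cdot\mu^c_k$. We need a number $\Lambda$ such that, in every regular round and for every arm $k$,
$$0\le(\tilde r_k-y\cdot\tilde c_k)-(\mu^r_k-y\cdot\mu^c_k)\le\Lambda\epsilon_{k,t}\qquad\text{whenever }y\ge0,\ \|y\|_1\le\theta.\tag{6}$$
If $\eta=0$, the middle expression is within $(1+\theta)\epsilon_{k,t}$ of $\lambda\epsilon_{k,t}$. Thus (6) holds with $\Lambda=2\lambda$ whenever $\eta=0$ and $\lambda\ge1+\theta$.

**Lemma 2.** *Assume (6). If a regular round $t$ selects $x\in\mathcal B$, then*
$$\Delta_x\le\Lambda\sum_k\xi^x_k\,\epsilon_{k,t}.\tag{7}$$
*If also $\Delta_x>0$, then some arm $k$ with $\xi^x_k>0$ satisfies*
$$\frac{n_{k,t}}{\xi^x_k}\le\frac{2\Lambda^2\,|\mathcal K_x|\,\|\xi^x\|_1\ln t}{\Delta_x^2}.\tag{8}$$

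*Proof.* Any $y\ge0$ with $y\cdot\mathbf b\le v$ has $\|y\|_1\le\theta$, so (6) applies to it.

Suppose that $\hat y\cdot\mathbf b<v$. Then (2) and the left half of (6) give $\mu^r_k\le\hat y\cdot\mu^c_k$ for all $k$. Weak duality yields $v\le\hat y\cdot\mathbf b$, a contradiction.

We may therefore choose $\alpha\in[0,1]$ such that $y=\alpha\hat y$ has $y\cdot\mathbf b=v$. For $k\in\mathcal K_x$, (2) gives $\tilde r_k-y\cdot\tilde c_k=(1-\alpha)\tilde r_k\ge0$. The right half of (6) then gives $y\cdot\mu^c_k-\mu^r_k\le\Lambda\epsilon_{k,t}$. Since $y$ is supported on constraints that are tight at $\xi^x$,
$$\Delta_x=y\cdot\mathbf b-\sum_k\xi^x_k\mu^r_k=\sum_k\xi^x_k\,(y\cdot\mu^c_k-\mu^r_k)\le\Lambda\sum_k\xi^x_k\epsilon_{k,t}.$$

For (8), let $m$ be the least ratio $n_{k,t}/\xi^x_k$. The last sum is at most $\sqrt{2\ln t/m}\,\sum_k\sqrt{\xi^x_k}$, and $\big(\sum_k\sqrt{\xi^x_k}\big)^2\le|\mathcal K_x|\,\|\xi^x\|_1$. ∎

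**Pacing.** The rest of this section assumes a time horizon. The *ledger* of $x$ is its overspending,
$$Z_{x,t}=\sum_{s<t:\;x_s=x}(c_{a_s,s}-\mathbf b).$$
The balancers try to push its coordinates toward zero.

**Lemma 3.** *Let $X_1,\dots,X_T\in[-1,1]$ be adapted to a filtration. Suppose that, given the past, $X_s$ has mean $d_s$ and lies in an interval of length $J_s\in\{0,1\}$, with $J_s$ determined by the past. Put $Z_t=\sum_{s<t}X_s$ and fix $\delta\in(0,1]$. There is a random variable $G\ge0$ with $\mathbb EG\le\ln(T+1)/(4\delta)$ such that, on every sample path:*

*(a) $\big|\sum_{s\in I}(X_s-d_s)\big|\le G+\delta\sum_{s\in I}J_s$ for every interval $I$ of rounds;*

*(b) if $\operatorname{sign}(Z_s)\,d_s\le-\delta J_s$ in all but at most $m$ of the rounds with $Z_s\neq0$, then $|Z_t|\le1+G+2m$ for all $t\le T+1$.*

*Proof.* Let $G$ be the maximum of $0$ and the $T(T+1)$ sums $Y=\sum_{s\in I}\big(\pm(X_s-d_s)-\delta J_s\big)$, one for each nonempty interval and each sign. Then (a) holds. Hoeffding's lemma bounds the conditional mean of $e^{\pm8\delta(X_s-d_s)}$ by $e^{8\delta^2J_s}$, so $\mathbb Ee^{8\delta Y}\le1$. By Jensen's inequality, $e^{8\delta\mathbb EG}\le1+T(T+1)\le(T+1)^2$.

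For (b), assume by symmetry that $Z_t>0$. Let $u<t$ be the last time with $Z_u\le0$, so that $Z_{u+1}\le1$. On $I=\{u+1,\dots,t-1\}$ we have $Z_s>0$. Hence $d_s+\delta J_s\le0$ on $I$, except for at most $m$ terms, each at most $2$. By (a), $Z_t\le1+G+\sum_{s\in I}(d_s+\delta J_s)\le1+G+2m$. ∎

**Lemma 4.** *Assume (6). Suppose that each $x\in\mathcal B$ has a random variable $D_x\ge1$ such that, for all $t\le T+1$, all resources $i$ and all arms $k$ with $\xi^x_k>0$,*
$$\text{(i) } Z_{x,t}(i)\le D_x,\qquad\text{(ii) } n_{x,t}\le\frac{3n^x_{k,t}}{\xi^x_k}+\frac{D_x}b,\qquad\text{(iii) }\mathbb EN_x\le\frac{\mathbb EN^x_k}{\xi^x_k}+\frac{\mathbb ED_x}b .$$
*Put $D=\sum_{x\in\mathcal B}D_x$ and $V=t_{\rm ini}+W+\sum_{x\notin\mathcal B}n_{x,T+1}$. Then*
$$R\le\Psi(6C\Lambda^2\ln T)+\theta\,(2+3\,\mathbb EV+4\,\mathbb ED).$$

*Proof.* Sums over $x$ run over $\mathcal B$, and we use $\Delta_x\le v=\theta b\le\theta$ throughout.

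By (i), the first $\tau$ rounds consume at most $\tau b(i)+V+D$ of each resource $i$. So (3) gives $T\le\tau+(1+V+D)/b$. Since $\tau\le V+\sum_xN_x$,
$$Tv\le v\sum_xN_x+\theta(1+2V+D).$$
By (iii),
$$\sum_k\mu^r_k\mathbb EN_k\ge\sum_x(v-\Delta_x)\Big(\mathbb EN_x-\frac{\mathbb ED_x}b\Big)\ge\sum_x(v-\Delta_x)\mathbb EN_x-\theta\,\mathbb ED.$$
Lemma 1 now yields $R\le\sum_x\Delta_x\mathbb EN_x+2\theta(1+\mathbb EV+\mathbb ED)$.

Let $\beta=6C\Lambda^2\ln T$ and $\Delta_x>0$. The time constraint gives $\|\xi^x\|_1\le1$. So (4), (ii) and (8) give $N_x\le\beta/\Delta_x^2+D_x/b+1+W_x$, and hence
$$\Delta_xN_x\le\Delta_x\min\{N_x,\beta/\Delta_x^2\}+\theta(2D_x+W_x).$$
Sum over $x$, apply (5), and take expectations. ∎

## 3. One limited resource.

Here $C=1$ and $b=1$. Put $\epsilon=\min_k\mu^c_k$ and $\bar T=(B+1)/\epsilon$. A number $\kappa\ge v=\max_k\mu^r_k/\mu^c_k$ is known. Each nonempty basis is a single arm $k$, with weight $1/\mu^c_k$ and gap $\Delta_k=v-\mu^r_k/\mu^c_k$.

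**Specification of the algorithm.** Take $\lambda=1+\kappa$ and $\eta=0$. The initialization pulls each arm until it has consumed a positive amount, so $\mathbb Et_{\rm ini}\le K/\epsilon$. The balancer pulls the only arm of the basis.

**Regret analysis.**

**Theorem 1.** *With $\beta=8\lambda^2\ln\bar T$,*
$$R\le\min\Big\{\beta\sum_{k:\,\Delta_k>0}\frac1{\mu^c_k\Delta_k},\ \sqrt{\beta K\bar T}\Big\}+O(1).$$

*Proof.* Put $g_k=\mu^c_k\Delta_k\le\kappa$. By (3) and Wald's identity, $B-1\le\sum_k\mu^c_k\mathbb EN_k\le B$. The upper bound gives $\mathbb E[1+\tau]\le\bar T$. The lower bound and Lemma 1 give $R\le2v+\sum_kg_k\mathbb EN_k$.

Since $\theta=v\le\kappa$, (6) holds with $\Lambda=2\lambda$. For $g_k>0$, (4) and (8) give
$$N_k\le8\lambda^2\ln(1+\tau)/g_k^2+1+W+t_{\rm ini}.$$
By Jensen's inequality, $\mathbb EN_k\le\beta/g_k^2+O(1)$. Apply (5). ∎

## 4. Any number of limited resources with deterministic consumption.

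Here $c_{k,t}=\mu^c_k$. Let $\rho$ be the rank of the matrix $(\mu^c_k(i))$, let $\epsilon$ be its least nonzero entry, and put $\bar T=1+B\|\mathbf b\|_1/\epsilon$. Every pull consumes at least $\epsilon$ in total. Hence $1+\tau\le\bar T$, and $\|\xi^x\|_1\le\|\mathbf b\|_1/\epsilon$ for $x\in\mathcal B$. A nonempty feasible basis has a tight constraint, so $\|\xi^x\|_1\ge b$.

**Specification of the algorithm.** Take $\lambda=1$ and $\eta=0$. The initialization pulls each arm $\rho$ times. The constraints are then known exactly, so $x_t\in\mathcal B$ always. With $u_{x,t}=n_{x,t}/\|\xi^x\|_1$, the balancer of $x$ pulls any $k\in\mathcal K_x$ with $n^x_{k,t}\le u_{x,t}\xi^x_k$.

**Regret analysis.**

**Theorem 2.** *With $\beta=8\rho\ln\bar T$,*
$$R\le\min\Big\{\beta\,\frac{\|\mathbf b\|_1}{\epsilon}\,\Gamma,\ \sqrt{\beta|\mathcal B|\bar T}\Big\}+O(1).$$

*Proof.* Let $x$ range over the nonempty feasible bases. The differences $n^x_{k,t}-u_{x,t}\xi^x_k$, $k\in\mathcal K_x$, sum to zero, so the balancer is well defined. None exceeds $1$, because only a nonpositive one can increase. There are at most $\rho$ of them, so all lie in $[-\rho,1]$.

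Write $u_x=u_{x,\tau+1}$. Then $N_k=\sum_xu_x\xi^x_k+O(1)$, so the first $\tau$ rounds consume at most $(\sum_xu_x)\mathbf b+O(1)$. By (3), $\sum_xu_x\ge B-O(1)$. With $g_x=\Delta_x/\|\xi^x\|_1\le\theta$, Lemma 1 gives
$$R\le\sum_x\Delta_x\mathbb Eu_x+O(1)=\sum_xg_x\mathbb EN_x+O(1).$$

As the costs are exact, (6) holds with $\Lambda=2$. Also $n_{k,t}\ge\rho+n^x_{k,t}\ge u_{x,t}\xi^x_k$ after the initialization. So (4) and (8) give $N_x\le\beta/g_x^2+1+W$ when $g_x>0$. Apply (5). ∎

## 5. A time horizon and one other limited resource.

Here $C=2$ and $\mathbf b=(b,1)$ with $0<b<1$. In this section $\mu^c_k$, $\tilde c_k$ and $Z_{x,t}$ denote first coordinates. The only assumption is that $\epsilon=\min_k|\mu^c_k-b|$ is positive. The algorithm does not know $\epsilon$.

**Specification of the algorithm.** Take $\eta=(1,0)$ and any $\lambda\ge1$, which covers the choice made in [8]. The initialization pulls each arm once. A pseudo-basis with a single arm $k$ is completed to a pair by a dummy:

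- if the budget constraint is the tight one, add the dummy $0$, which skips the round at cost $0$;
- if the time constraint is the tight one, add the dummy $k'$, which pulls arm $k$ but enters the cost $1$ in the ledger.

For a dummy $j$, both $\mu^c_j$ and $\tilde c_j$ denote this fixed cost. Entering the cost $1$ can only overstate the true spending, so it suffices to check (i) for the ledger kept in this way. The balancer of $x$ plays the member with the larger $\tilde c$ if $Z_{x,t}\le0$, and the other member otherwise.

**Regret analysis.** A pair belongs to $\mathcal B$ exactly when its two means $\mu^c$ lie on opposite sides of $b$. Likewise, the two values $\tilde c$ of a selected pair lie weakly on opposite sides of $b$.

**Lemma 5.** *Every pair $x$, feasible or not, satisfies*
$$|Z_{x,t}|\le H_x:=1+G_x+2W_x+32\epsilon^{-2}\ln T\qquad(t\le T+1),$$
*where $G_x\ge0$ and $\mathbb EG_x\le\ln(T+1)/(2\epsilon)$. If $x\notin\mathcal B$, then $\mathbb En_{x,T+1}\le\mathbb EH_x/\epsilon$. If $x\in\mathcal B$, then (i)–(iii) hold with $D_x=4H_x/\epsilon$.*

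*Proof.* Apply Lemma 3 to the increments of the ledger, with $\delta=\epsilon/2$. Set $J_s=1$ exactly when round $s$ selects $x$ and plays a member that is not a dummy. When $x$ is selected and $j$ is played, $d_s=\mu^c_j-b$. In other rounds $d_s=0$.

The balancer ensures $\operatorname{sign}(Z_{x,s})(\tilde c_j-b)\le0$. For a dummy, this is the condition in (b). For a real arm in a regular round with $n_{j,s}>8\epsilon^{-2}\ln T$, we have
$$|\tilde c_j-\mu^c_j|\le2\epsilon_{j,s}<\epsilon\le|\mu^c_j-b|.$$
Then $d_s$ has the sign of $\tilde c_j-b$ and $|d_s|\ge\epsilon$, so the condition holds again. At most $W_x+16\epsilon^{-2}\ln T$ rounds remain, and (b) gives $|Z_{x,t}|\le H_x$.

Let $x\notin\mathcal B$. Both means lie on one side of $b$. Both are at distance at least $\epsilon$ from $b$, since a dummy's cost is an endpoint of $[0,1]$. Hence $\epsilon\,\mathbb En_{x,T+1}\le|\mathbb EZ_{x,T+1}|\le\mathbb EH_x$.

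Let $x\in\mathcal B$. Property (i) is already proved. If $x=\{k,k'\}$, then $\xi^x_k=1$ and $n^x_{k,t}=n_{x,t}$, so (ii) and (iii) are trivial. Otherwise let $k$ be a real member, let $l$ be the other member, and put $h_j=|\mu^c_j-b|$. Then
$$1/\xi^x_k=1+h_k/h_l,\qquad h_l\ge\min\{\epsilon,b\}\ge\epsilon b.$$
Part (a) with $I=\{1,\dots,t-1\}$ gives
$$h_ln^x_{l,t}-h_kn^x_{k,t}\le2H_x+\tfrac12\big(h_ln^x_{l,t}+h_kn^x_{k,t}\big),$$
that is, $h_ln^x_{l,t}\le3h_kn^x_{k,t}+4H_x$. Dividing by $h_l$ and adding $n^x_{k,t}$ proves (ii). Wald's identity gives $h_l\mathbb EN^x_l-h_k\mathbb EN^x_k\le|\mathbb EZ_{x,\tau+1}|\le\mathbb EH_x$, and the same manipulation proves (iii). ∎

**Theorem 3.**
$$R\le\Psi\Big(\frac{192\lambda^2}{\epsilon^2}\ln T\Big)+O\Big(\frac{\theta K^2}{\epsilon^3}\ln T\Big).$$

*Proof.* First, $\theta\le1/\epsilon$. If $b\ge\epsilon$, this follows from $v\le1$. If $b<\epsilon$, every real arm has $\mu^c_k>\epsilon$, so $v\le b/\epsilon$.

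In a regular round, $0\le\tilde r_k-\mu^r_k\le(\lambda+1)\epsilon_{k,t}$ and $0\le\mu^c_k-\tilde c_k\le2\epsilon_{k,t}$. So (6) holds with $\Lambda=4\lambda/\epsilon\ge\lambda+1+2\theta$.

There are $O(K^2)$ pairs, and $\sum_x\mathbb EW_x\le3K$. Take $D_x=1$ for the empty basis. By Lemma 5, both $\mathbb EV$ and $\mathbb ED$ are $O(K^2\epsilon^{-3}\ln T)$. Apply Lemma 4. ∎

## 6. A time horizon and any number of limited resources.

Add slack variables to (1), so that its constraints read $Mz=\mathbf b$, $z\ge0$, with $M=[\mu^c_1\cdots\mu^c_K\mid I]$. We treat the slack of time as an *idle arm*, which skips the round. A pseudo-basis $x$ is now a set of $C$ columns: the arms in $\mathcal K_x$ and the slacks of the resources outside $\mathcal C_x$. These form a square matrix $M_x$, whose determinant equals that of the $\mathcal C_x\times\mathcal K_x$ submatrix up to sign. For a basis, let $z^x=M_x^{-1}\mathbf b$. This vector lists the weights $\xi^x_k$ and the slacks.

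We state the nondegeneracy condition of [8], its Assumption 8, in the form in which the proofs there use it.

**Assumption 1.** A number $\epsilon\in(0,1]$ is known such that every basis $x$ has $|\det M_x|\ge\epsilon$, and either all coordinates of $z^x$ are at least $\epsilon$ or some coordinate is at most $-\epsilon$.

The empty basis has $z^x=\mathbf b$, so $b\ge\epsilon$ and $\theta\le1/b\le1/\epsilon$. Put $\gamma=\epsilon^2/C!$.

**Specification of the algorithm.** Take $\eta=0$ and $\lambda=1+2(C+1)!^2/\epsilon$. The initialization pulls each arm $n_0=\lceil2^8(C+2)!^4\epsilon^{-6}\ln T\rceil$ times. These are the values of [8]. The analysis needs only $\lambda\ge1+\theta$ and $n_0\ge32\gamma^{-2}\ln T$.

Suppose that round $t$ selects $x$, and let $\tilde M_x$ be $M_x$ with each $\mu^c_k$ replaced by $\tilde c_k$. Call the resources in $\mathcal C_x\setminus\{C\}$ *paced*. For a paced $i$, let $e(i)=-1$ if $Z_{x,t}(i)\ge0$ and $e(i)=1$ otherwise. The other coordinates of $e$ are zero. The balancer takes the largest $\omega\ge0$ for which
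$$z(\omega)=\tilde M_x^{-1}(\mathbf b+\omega e)\ge0,$$
or $\omega=0$ if $e=0$. By the time row, the arm coordinates of $z(\omega)$, idle arm included, sum to one. The arm $a_t$ is drawn from this distribution. The largest $\omega$ exists because $z(0)\ge0$ and because $z(\omega)\ge0$ forces $b(i)+\omega e(i)\in[0,1]$ for each paced $i$.

**Regret analysis.** By Cramer's rule, the inverse of a true basis matrix has entries of size at most $(C-1)!/\epsilon$. Hence
$$\|M_x^{-1}u\|_\infty\le(\epsilon/\gamma)\,\|u\|_\infty\qquad(u\in\mathbb R^C).\tag{9}$$
If $x\in\mathcal B$, all coordinates of $z^x$ are at least $\epsilon$. Taking $u=M_xw-n\mathbf b$ in (9) then gives
$$w\ge\big(n-\|M_xw-n\mathbf b\|_\infty/\gamma\big)\,z^x\qquad(w\in\mathbb R^C,\ n\ge0).\tag{10}$$

**Lemma 6.** *Let $x$ be a pseudo-basis, and let $z\ge0$ satisfy $\|M_xz-\mathbf b\|_\infty<\gamma$. Then $x\in\mathcal B$ and all coordinates of $z$ are positive.*

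*Proof.* Suppose that $M_x$ is invertible. By (9), $\|z-z^x\|_\infty<\epsilon$, so every coordinate of $z^x$ exceeds $-\epsilon$. By Assumption 1 they are all at least $\epsilon$, and both claims follow.

Suppose that $M_x$ is singular. By Carathéodory's theorem for cones, $M_xz$ is a nonnegative combination of linearly independent columns of $M_x$, hence of fewer than $C$ columns. Complete these to a basis of $M$, giving the new columns coefficient zero. This contradicts the invertible case. ∎

**Lemma 7.** *Every regular round selects a basis in $\mathcal B$. Each $x\in\mathcal B$ satisfies (i)–(iii) with $D_x=4H_x/\gamma$, where $H_x=1+G_x+2W_x$, $G_x\ge0$ and $\mathbb EG_x\le C\ln(T+1)/\gamma$.*

*Proof.* Let a regular round $t$ select $x$. The initialization gives $\epsilon_{k,t}\le\gamma/4$. Since the arm coordinates sum to one,
$$\|M_xz(\omega)-\mathbf b-\omega e\|_\infty=\|(M_x-\tilde M_x)z(\omega)\|_\infty\le\gamma/4\qquad\text{whenever }z(\omega)\ge0.\tag{11}$$
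At $\omega=0$, Lemma 6 gives $x\in\mathcal B$. If $e\ne0$, then at the largest $\omega$ some coordinate of $z(\omega)$ vanishes, so Lemma 6 and (11) force $\omega\ge3\gamma/4$. For a paced $i$, the $i$th coordinate of $M_xz(\omega)$ is the conditional mean consumption in this round. By (11), it differs from $b(i)$ by at least $\gamma/2$ in the direction $e(i)$.

Now fix $x\in\mathcal B$, and put $S_t=\sum_{s<t:\,x_s=x}(c_{a_s,s}-\mu^c_{a_s})$. We apply Lemma 3 to the increments of $Z_{x,t}(i)$, with $\delta=\gamma/2$ and $J_s=\mathbb 1\{x_s=x\}$, in two ways. For each paced $i$, we use (b) with $m=W_x$, as the first paragraph allows. For every $i$, we use (a) with $a_s$ included in the past of round $s$. Let $G_x$ be the sum of the resulting variables $G$, of which there are at most $2C$. Then
$$|Z_{x,t}(i)|\le H_x\ \text{ for paced }i,\qquad\|S_t\|_\infty\le H_x+\gamma n_{x,t}/2.$$

Let $w_t$ have coordinate $n^x_{k,t}$ on each arm column $k$ of $x$, and coordinate $-Z_{x,t}(i)$ on each slack column $i<C$ of $x$. Row by row,
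$$(M_xw_t-n_{x,t}\mathbf b)(i)=Z_{x,t}(i)\,\mathbb 1\{i\text{ paced}\}-S_t(i).\tag{12}$$
Therefore (10) gives
$$w_t\ge\big(n_{x,t}/2-2H_x/\gamma\big)\,z^x.$$
The arm coordinates of this inequality give (ii). The slack coordinates give $Z_{x,t}(i)\le2H_x/\gamma$ for each unpaced $i<C$, since slacks are at most $1$. The paced resources were bounded above, and $Z_{x,t}(C)=0$. So (i) holds.

Finally, take expectations in (12) at $t=\tau+1$. Wald's identity gives $\mathbb ES_{\tau+1}=0$, so (10) yields $\mathbb Ew_{\tau+1}\ge(\mathbb EN_x-\mathbb EH_x/\gamma)\,z^x$. This implies (iii). ∎

**Theorem 4.** *Under Assumption 1,*
$$R\le\Psi\big(24C\lambda^2\ln T\big)+O\Big(\frac{\theta\,|\mathcal B|\,(C+2)!^4}{\epsilon^6}\ln T\Big).$$

*Proof.* Since $\eta=0$ and $\lambda\ge1+\theta$, (6) holds with $\Lambda=2\lambda$. We have $K\le|\mathcal B|$, because raising the weight of one arm until a constraint becomes tight gives a feasible basis. By Lemma 7,
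$$\mathbb EV\le Kn_0+2K(C+1),\qquad\mathbb ED=O\big(C|\mathcal B|\gamma^{-2}\ln T\big).$$
Apply Lemma 4. ∎

As $\theta\le1/b$, the remainder is logarithmic with no assumption relating rewards to consumption. In that situation, Theorem 11 of [8] has a remainder of order $\ln^2T$.

## 7. Concluding remark.

Flajolet and Jaillet ask whether the regret can be made linear in $K$. In Cases 3 and 4, inequality (7) shows that the gap-dependent term already is. The argument is a charging scheme of the kind used for combinatorial semi-bandits [12].

Let $\beta=2C^2\Lambda^2\ln T$, and let $\Delta$ be the least positive gap. Let $t\le\tau$ be the last regular round that selects a given suboptimal $x\in\mathcal B$. By (7), some arm $k$ has $\Delta_x/\xi^x_k\le\sqrt{\beta/n_{k,t}}$. By (4) and (ii),
$$\Delta_xN_x\le3n^x_{k,t}\,\Delta_x/\xi^x_k+\theta(2D_x+W_x).$$
Charge $\Delta_x/\xi^x_k$ to each of these $n^x_{k,t}$ pulls. No pull is charged twice, and a charge on the $j$th pull of an arm lies in $[\Delta,\sqrt{\beta/j}]$. So arm $k$ collects at most $2\sqrt{\beta\min\{N_k,\beta/\Delta^2\}}$. The term $\Psi$ in Lemma 4 may therefore be replaced by
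$$6\min\big\{\beta K/\Delta,\ \sqrt{\beta KT}\big\}.$$
The remainder still pays for one ledger per basis, so this answers the question only for the term that involves the gaps.
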